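# The Gelfand–Levitan trace formula in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the first regularized trace of $-\Delta+V$ on compact surfaces and planar domains, for real $V\in L^2$. If the time average of $V$ along the geodesic or billiard flow is constant, the trace equals $-\frac1{8\pi}\int(V-\bar V)^2$. This covers all such potentials on negatively curved surfaces, ergodic billiards, flat tori and rational polygons, including the square. For an arbitrary flow we prove a formula in which $\bar V$ is replaced by the time average of $V$, and the first-order correction is computed by degenerate perturbation theory.

## 1. Introduction

### 1.1. The problem and previous results

Gelfand and Levitan [GL] considered $-y''+qy$ on $[0,\pi]$ with Dirichlet conditions and smooth $q$ of mean zero. They showed that the eigenvalue shifts sum to $-(q(0)+q(\pi))/4$. The one-dimensional theory now covers operators of any order with regular boundary conditions [NSZ] and measure potentials [GN]. For second-order operators, measures produce a quadratic term, found by Savchuk and Shkalikov [SS].

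Much less is known for partial differential operators; see the survey [SP]. This paper treats the basic case, the Laplacian in dimension two.

Let $M$ be a compact connected smooth Riemannian surface. It is either closed, or the closure of a Lipschitz domain in a closed surface bounded by finitely many smooth arcs. Let $H_0=-\Delta$, with Dirichlet conditions if there is a boundary. Let $H=H_0+V$, where $V\in L^2(M)$ is real with mean value $\bar V$.

Write $\lambda_j$ and $\mu_j$ for the eigenvalues of $H_0$ and $H$ in increasing order. Fix an orthonormal eigenbasis $(\phi_j)$ of $H_0$, and put $A_{jk}=\langle\phi_j,A\phi_k\rangle$. Let $P_E=\mathbf 1(H_0\le E)$ and $N(E)=\operatorname{rank}P_E$. The classical problem is to find the limit of

$$S(E)=\sum_{\lambda_j\le E}(\mu_j-\lambda_j-V_{jj})$$

along a suitable sequence $E\to\infty$ ("summation with brackets"). The best previous results known to me are the following.

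* **Subcritical operators.** For bounded perturbations of an operator with $N(E)=o(E)$, the limit along a subsequence is zero [MF]; see also [D, SP, FA]. This covers $(-\Delta)^s$ on surfaces for $s>1$, but not the Laplacian.
* **Periodic flows.** The trace is known on the round sphere [SD, P], for potentials in the Sobolev space $W^1_2$ [ASF]. It is also known on certain Zoll surfaces [Zy] and for the planar harmonic oscillator [FM].
* **The square.** Fazullin [F] obtained a formula for potentials of a special form and put forward a conjecture for the general situation.

To my knowledge, no formula was known on any negatively curved surface, or for general potentials on any bounded planar domain.

### 1.2. New results

Put
$$[\![f]\!]=\limsup_{\Lambda\to\infty}\frac1\Lambda\int_0^\Lambda|f(E)|\,dE .$$
If $[\![S-\sigma]\!]=0$, then $S(E)\to\sigma$ along a set of energies of density one. In particular the series converges to $\sigma$ with brackets. It is also Riesz and Abel summable to $\sigma$.

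Let $\Phi^t$ be the geodesic or billiard flow on $S^*M$. Let $L$ be the Liouville measure, normalized to project onto the area measure. Define
$$V^{\rm av}=\lim_{T\to\infty}\frac1T\int_0^TV\circ\Phi^t\,dt\quad\text{in }L^2(S^*M),\qquad c(V)=\frac1{8\pi}\int_{S^*M}(V-V^{\rm av})^2\,dL .$$

**Theorem 1.** *If $V^{\rm av}$ is constant almost everywhere, then*
$$\Big[\!\!\Big[\,S+\frac1{8\pi}\int_M(V-\bar V)^2\,\Big]\!\!\Big]=0 .$$

The hypothesis holds for every $V\in L^2$ in the following cases:

* The flow is ergodic, as for closed negatively curved surfaces, Sinai billiards and the stadium.
* $M$ is a flat torus.
* $M$ is a rational polygon. Almost every directional flow is then ergodic on finitely many copies of $M$ [KMS]; compare [MR].

In particular, Theorem 1 determines the trace on the square for all real $L^2$ potentials. (I have seen only the beginning of [F], so I make no claim about the exact wording of the conjecture there.)

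For a general flow, nearly equal levels must be treated together. Given $\delta>0$, let
$$P_\pm=\mathbf 1\big(\sqrt{H_0}\le\sqrt E\pm\delta\big),\qquad N_\pm=\operatorname{rank}P_\pm .$$
Put $\nu_j=\lambda_j+V_{jj}$ for $j\le N_-$. Let $\nu_{N_-+1}\le\dots\le\nu_{N_+}$ be the eigenvalues of the finite matrix $(H_{jk})_{N_-<j,k\le N_+}$. Set
$$S_\delta(E)=\sum_{j\le N(E)}(\mu_j-\nu_j).$$
The classical counterterms are thus changed only in a thin window around the cutoff, and $S_0=S$.

**Theorem 2.** *For every $M$ and every real $V\in L^2(M)$,*
$$\lim_{\delta\downarrow0}\ [\![S_\delta+c(V)]\!]=0 .$$

On the unit sphere, $S_\delta=S$ for $\delta<1/2$. On a Zoll surface the frequencies cluster along an arithmetic progression [W], so $S_\delta=S$ outside a set of upper density $O(\delta)$. Hence on every Zoll surface, and for every $V\in L^2$, we get $S(E)\to-c(V)$ along a set of density one.

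The next theorem gives a necessary and sufficient condition for the value in Theorem 1 to be the Riesz sum.

**Theorem 3.** *For every $M$ and every real $V\in L^2(M)$,*
$$\frac1\Lambda\int_0^\Lambda S(E)\,dE=-\frac1{8\pi}\int_M(V-\bar V)^2+\frac1{2\Lambda}\sum_{\lambda_j\le\Lambda}(\mu_j-\lambda_j-\bar V)^2+o(1). \tag{1}$$
*Thus the left side tends to $-\frac1{8\pi}\int(V-\bar V)^2$ if and only if $\mu_j-\lambda_j\to\bar V$ in mean square. Moreover,*
$$\limsup_{\Lambda\to\infty}\frac1{N(\Lambda)}\sum_{\lambda_j\le\Lambda}(\mu_j-\lambda_j-\bar V)^2\le\frac1{|M|}\int_{S^*M}(V^{\rm av}-\bar V)^2\,dL. \tag{2}$$

Section 7 derives formulas that contain no eigenfunctions and shows that the exceptional set in Theorem 1 cannot be removed. It also extends the three theorems to order $d$ in dimension $d$.

### 1.3. Method and credit

We bound $-S_\delta(E)$ from below, at each energy, by a second-order perturbation sum. A commutator identity evaluates this sum using only the leading term of Weyl's law. An exact trace identity then gives a matching upper bound on average. No information about gaps or multiplicities is needed.

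Several ingredients have precedents. The function $\eta$ below is Koplienko's spectral shift function [K], and abstract identities related to (1) appear in [MF]. The constant $1/8\pi$ also occurs in the energy of a perturbed Fermi sea in $\mathbb R^2$ [FLLS]. Lemma 3 follows Zelditch [Ze], and the block-diagonal comparison is a form of Weinstein's averaging [W]. For ergodic billiards, a Robin analogue of (2) is proved in [RWY].

## 2. Standard tools

We use Ky Fan's principle: $\sum_{j\le n}\mu_j$ is the minimum of $\operatorname{Tr}(HQ)$ over orthogonal projections $Q$ of rank $n$ with range in the domain of $H$.

For $a=h^{-2}\ge1$ put
$$R_0=(H_0+a)^{-1},\quad r_j=(\lambda_j+a)^{-1},\quad s_j=h^2\lambda_j,\quad \omega_{jk}=h(\lambda_k-\lambda_j).$$
By domain monotonicity, the heat kernel of $H_0$ is at most $C(1+t^{-1})$. Hence $R_0^2(x,x)\le C/a$, and
$$\|fR_0\|_{\rm HS}\le Ca^{-1/2}\|f\|_2\qquad(f\in L^2(M)). \tag{3}$$

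We also use the probability averages
$$\mathsf M_a[g]=2a^2\int_0^\infty\frac{g(E)\,dE}{(E+a)^3}=\int_0^\infty g(s/h^2)\,\frac{2\,ds}{(1+s)^3}.$$
The weight is at least $1/(4a)$ on $[0,a]$, so
$$[\![g]\!]\le4\limsup_{a\to\infty}\mathsf M_a[|g|]. \tag{4}$$

Let $p=|\xi|^2$, with broken Hamiltonian flow $\varphi_t$. Identify $\{p=s\}$ with $S^*M$ by dilation. Then $dx\,d\xi=\pi\,ds\,dL$, and $\varphi_t$ acts on $\{p=s\}$ as $\Phi^{2\sqrt s\,t}$.

Write $A(t)=e^{ithH_0}Ae^{-ithH_0}$, so that $A(t)_{jk}=e^{-it\omega_{jk}}A_{jk}$. Let $\Psi$ be the class of semiclassical pseudodifferential operators of order zero with kernels compactly supported in $M^\circ\times M^\circ$, where $M^\circ$ is the interior of $M$.

**(W) Weyl laws** [DZ, §2]. We have $N(E)\sim|M|E/4\pi$. For $A\in\Psi$ with principal symbol $\sigma(A)$, and $f\in C_c^\infty(\mathbb R)$,
$$(2\pi h)^2\operatorname{Tr}\big(f(h^2H_0)A\big)\to\int f(p)\,\sigma(A)\,dx\,d\xi\qquad(h\to0).$$
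By approximation and the asymptotics of $N$, this extends to $f=\mathbf 1_{[0,s]}$ and to continuous $f$ with $f(s)=O(s^{-2})$ at infinity.

**(E) Egorov's theorem** ([ZZ], [DZ, Appendix A]). Let $\mathcal G_T\subset T^*M^\circ\setminus0$ be the set of points whose trajectory for $|t|\le T$ meets the boundary finitely often, transversally and at smooth points. It is open and has full measure. Let $\beta\in C_c^\infty(\mathcal G_T)$ be real, and let $b\in\Psi$ be a self-adjoint quantization of $\beta$. For $\zeta\in C_c^\infty(M^\circ)$, the operator $b(t)\zeta$ agrees, up to $O(h^\infty)$ in norm, with an element of $\Psi$ whose principal symbol is $\zeta\beta_t$, where $\beta_t=\beta\circ\varphi_t$. This is uniform in $|t|\le T$.

The theorem is often stated with a cutoff on both sides, but the same reflected-wave parametrix gives the form above. Locally in $t$, split $b$ into microlocally small pieces $b_i$. A piece carried by $\varphi_{-t}$ into the interior is conjugated by an interior Fourier integral operator. A piece carried away from $\operatorname{supp}\zeta$ satisfies $b_i(t)\zeta=O(h^\infty)$.

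Take $\zeta=1$ near the spatial support of $b$. Pseudolocality gives $[b(t),b]=[\zeta b(t)\zeta,b]+O(h^\infty)$. Therefore, modulo $O(h^\infty)$ and uniformly in $|t|\le T$,
$$\tfrac ih[b(t),b]\in\Psi,\quad\text{with principal symbol }\{\beta_t,\beta\}. \tag{5}$$
Our convention is $\{f,g\}=\partial_\xi f\cdot\partial_xg-\partial_xf\cdot\partial_\xi g$.

## 3. A trace identity

Let $W$ be a real $L^2$ potential or a bounded self-adjoint operator. By (3), $\|WR_0\|_{\rm HS}\le C_Wa^{-1/2}$, where $C_W=C\|W\|_2$ or $C_W=C\|W\|$ respectively. So $H_0+W$ is self-adjoint on the domain of $H_0$, bounded below, and has discrete spectrum $\mu_j(W)$.

Since $\sum|W_{jk}|^2r_jr_k\le\sum|W_{jk}|^2r_j^2$, we have $\pm W\le C_Wa^{-1/2}(H_0+a)$. The min–max principle with $a=\lambda_j+1+C_W^2$ gives
$$|\mu_j(W)-\lambda_j|\le2C_W(\lambda_j+1+C_W^2)^{1/2}. \tag{6}$$

Define
$$\eta_W(E)=\sum_j(E-\mu_j(W))_+-\sum_{\lambda_j\le E}(E-\lambda_j-W_{jj}).$$
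By Ky Fan's principle, $\eta_W\ge0$.

**Lemma 1.** *As $a\to\infty$, uniformly for bounded $C_W$,*
$$\mathsf M_a[\eta_W]=a^2\sum_{j,k}|W_{jk}|^2r_j^2r_k+O(a^{-1/2}).$$

*Proof.* For large $a$ put $R=(H_0+W+a)^{-1}$. Then $R-R_0=-RWR_0$ is a product of Hilbert–Schmidt operators, and its norm is $O(a^{-3/2})$.

Apply Ky Fan's principle to $R$ and $R_0$. It places $\sum_{j\le n}((\mu_j(W)+a)^{-1}-r_j)$ between the traces of $R-R_0$ over the first $n$ eigenvectors of $H_0$ and of $H_0+W$. Both traces tend to $\operatorname{Tr}(R-R_0)$.

We now integrate term by term, which is justified by (6) and by $\sum|W_{jj}|r_j^2<\infty$:
$$2\int_{-a}^\infty\frac{\eta_W(E)\,dE}{(E+a)^3}=\sum_j\Big(\frac1{\mu_j(W)+a}-r_j+W_{jj}r_j^2\Big)=\operatorname{Tr}\big((WR_0)^*R\,WR_0\big).$$
Multiply by $a^2$. Replacing $R$ by $R_0$ costs $O(a^2a^{-3/2}a^{-1})$. By (6), the integral over $E<0$ contributes $O(a^{-1})$. ∎

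For any Hermitian matrix $(W_{jk})$ for which the sums converge, symmetrization gives
$$\sum|W_{jk}|^2r_j^3-\sum|W_{jk}|^2r_j^2r_k=\tfrac12\sum|W_{jk}|^2(r_j-r_k)^2(r_j+r_k)\ge0. \tag{7}$$

**Lemma 2.** *For real $V\in L^2$, we have $\frac1\Lambda\int_0^\Lambda\eta_V\to\frac1{8\pi}\|V\|_2^2$.*

*Proof.* We first show that $a^2\sum|V_{jk}|^2r_j^2r_k\to\frac1{8\pi}\|V\|_2^2$. By (3), these quadratic forms are bounded by $C\|V\|_2^2$. So we may assume $V\in C_c^\infty(M^\circ)$. By (W),
$$a^2\sum|V_{jk}|^2r_j^3=h^2\operatorname{Tr}\big((1+h^2H_0)^{-3}V^2\big)\to\tfrac1{8\pi}\|V\|_2^2 .$$
The difference (7), multiplied by $a^2$, equals
$$a^2\sum|V_{jk}|^2(\lambda_j-\lambda_k)^2r_j^3r_k^2\le\sum_jr_j^3\,\|[H_0,V]\phi_j\|^2\le C\sum_jr_j^3(1+\lambda_j)\to0 .$$

By Lemma 1, $\mathsf M_a[\eta_V]\to\frac1{8\pi}\|V\|_2^2$. For a nonnegative function, convergence of $\mathsf M_a$ implies convergence of the Cesàro means to the same limit. This is Karamata's theorem for Stieltjes transforms [BGT, Theorem 1.7.4]. ∎

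**Proof of (1).** Both sides are unchanged by adding a constant to $V$, so assume $\bar V=0$. Put $D=-S$, which is nonnegative by Ky Fan's principle. Directly from the definitions,
$$\eta_V=D+\kappa,\qquad \kappa(E)=\sum_{\lambda_j\le E}(\mu_j-E)_++\sum_{\lambda_j>E}(E-\mu_j)_+ .$$
The $j$-th term of $\kappa$ is supported between $\lambda_j$ and $\mu_j$ and has integral $\frac12(\mu_j-\lambda_j)^2$.

By (6), for fixed $\varepsilon>0$ and large $\Lambda$,
$$\Big|\int_0^\Lambda\kappa-\frac12\sum_{\lambda_j\le\Lambda}(\mu_j-\lambda_j)^2\Big|\le O(1)+\int_{(1-\varepsilon)\Lambda}^{(1+\varepsilon)\Lambda}\kappa .$$
Since $\kappa\le\eta_V$, Lemma 2 bounds the right side by $C\varepsilon\Lambda+o(\Lambda)$. As $\varepsilon$ is arbitrary, (1) follows from Lemma 2. ∎

We record the consequence
$$[\![D]\!]\le\tfrac1{8\pi}\|V-\bar V\|_2^2\le\tfrac1{8\pi}\|V\|_2^2. \tag{8}$$

## 4. The dynamical input

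In Sections 4 and 5 we assume $V\in C_c^\infty(M^\circ)$, and write $v=\|V\|_\infty$ and $c=c(V)$.

Let $m$ be the spectral measure of $V$ for the flow:
$$\int_{S^*M}V\cdot(V\circ\Phi^t)\,dL=\int e^{it\omega}\,dm(\omega).$$
It is even. By the mean ergodic theorem, $m(\mathbb R\setminus\{0\})=8\pi c$.

Both lemmas in this section use the following approximation. Let $\chi\in C_c^\infty(0,\infty)$ with $0\le\chi\le1$, and put $A=V\chi(h^2H_0)$. Then $\|A\|_{\rm HS}=O(h^{-1})$. Given $T$ and $0<\varepsilon<1$, choose a real $\beta\in C_c^\infty(\mathcal G_T)$ with $\|\beta-V\chi(p)\|_{L^2(T^*M)}<\varepsilon$, and let $b$ be as in (E). Expanding the square, and using (W) and $(2\pi h)^2\|b\|^2_{\rm HS}\to\|\beta\|_2^2$, we get
$$\limsup_{h\to0}h\|A-b\|_{\rm HS}\le\varepsilon. \tag{9}$$

**Lemma 3.** *For every $\ell>0$,*
$$\limsup_{a\to\infty}\ a^2\sum_{j,k}r_j^3|V_{jk}|^2\min\Big(1,\frac{|\sqrt{\lambda_j}-\sqrt{\lambda_k}|}{\ell}\Big)\le c .$$

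*Proof.* Put $f(s)=(1+s)^{-3}$, so that $a^2r_j^3=h^2f(s_j)$. Let $m_h$ be the measure that places mass $h^2f(s_j)\chi(s_j)|V_{jk}|^2$ at $\omega_{jk}$, for each pair $j,k$. Its Fourier transform is
$$h^2\operatorname{Tr}\big(f(h^2H_0)A^*(t)V\big).$$

Fix $t$ and take $T\ge|t|$. By (9), replacing $A^*$ by $b$ changes this by at most $C\varepsilon+o(1)$. Apply (E) and (W), and then let $\varepsilon\to0$. The Fourier transform converges to
$$\frac1{4\pi}\int_0^\infty f(s)\chi(s)\int e^{2i\sqrt s\,t\omega}\,dm(\omega)\,ds .$$
By Lévy's continuity theorem, $m_h$ converges weakly. The limit gives $\mathbb R\setminus\{0\}$ the mass $2c\int f\chi\le c$.

Let $s_0=\min\operatorname{supp}\chi$. If $s_j\ge s_0$, then $|\sqrt{\lambda_j}-\sqrt{\lambda_k}|\le|\omega_{jk}|/\sqrt{s_0}$. The function $\min(1,|\omega|/(\ell\sqrt{s_0}))$ is continuous, at most $1$, and zero at the origin. So the sum in the lemma, with the extra factor $\chi(s_j)$, has upper limit at most $c$.

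By Weyl's law, the rest of the sum has upper limit at most $Cv^2\int_0^\infty f(1-\chi)$. This is arbitrarily small for suitable $\chi$. ∎

Now consider the second-order perturbation sum across the window,
$$\Gamma_\delta(E)=\sum_{j\le N_-}\ \sum_{k>N_+}\frac{|V_{jk}|^2}{\lambda_k-\lambda_j}.$$
The next lemma shows that it is at least about $c$ at most individual energies.

**Lemma 4.** *The quantity $\alpha(\delta):=\limsup_{a\to\infty}\mathsf M_a[(c-\Gamma_\delta)_+]$ tends to zero as $\delta\downarrow0$.*

*Proof.* Since $(c-\Gamma_\delta)_+\le c$, it suffices to prove, for each compact interval $I\subset(0,\infty)$, that
$$\lim_{\delta\downarrow0}\limsup_{h\to0}\int_I\big(c-\Gamma_\delta(s/h^2)\big)_+ds=0. \tag{10}$$

Take $\chi=1$ on $I$ and fix $T>0$. Put
$$\psi(x)=2\int_0^1(1-u)(1-\cos ux)\,du=1-\frac{2(1-\cos x)}{x^2}.$$
Then $0\le\psi(x)\le\min(1,|x|)$, and $\psi(x)\to1$ as $|x|\to\infty$. For a Hilbert–Schmidt operator $X$, define
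$$F_X(s)=\sum_{s_j\le s<s_k}\frac{|X_{kj}|^2}{\lambda_k-\lambda_j}\,\psi(T\omega_{jk}).$$

*Step 1: the limit of $F_b$.* Let $P=\mathbf 1(h^2H_0\le s)$. The terms with both indices below the cutoff cancel, which gives the exact identity
$$h^2\operatorname{Tr}\big(P\,\tfrac ih[b(t),b]\big)=2h\sum_{s_j\le s<s_k}|b_{kj}|^2\sin(t\omega_{jk}). \tag{11}$$
By (5) and (W), the left side is bounded uniformly in $s\in I$ and $|t|\le T$. It converges to $(2\pi)^{-2}\int_{p\le s}\{\beta_t,\beta\}$.

Put $\mathcal C_\beta(s,t)=\int_{p=s}\beta\beta_t\,dL$. For smooth $f$, integration by parts and $\{p,\beta_t\}=\partial_t\beta_t$ give
$$\int f(p)\{\beta_t,\beta\}\,dx\,d\xi=\int f'(p)\,\beta\,\partial_t\beta_t\,dx\,d\xi=\pi\int f'(s)\,\partial_t\mathcal C_\beta(s,t)\,ds .$$
There are no boundary terms, because $\beta$ is compactly supported over the interior. Letting $f$ tend to a step function, we obtain $\int_{p\le s}\{\beta_t,\beta\}=-\pi\,\partial_t\mathcal C_\beta(s,t)$.

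Integrating (11) in $t$ therefore gives
$$\sum_{s_j\le s<s_k}\frac{|b_{kj}|^2}{\lambda_k-\lambda_j}\big(1-\cos t\omega_{jk}\big)\to\frac{\mathcal C_\beta(s,0)-\mathcal C_\beta(s,t)}{8\pi},$$
pointwise and boundedly. Consequently, in $L^1(I)$,
$$F_b(s)\to\frac1{4\pi}\int_0^1(1-u)\big(\mathcal C_\beta(s,0)-\mathcal C_\beta(s,uT)\big)\,du. \tag{12}$$

*Step 2: the limit of $F_A$.* The $(j,k)$ term of $F_X$ is supported on an interval of length $h^2(\lambda_k-\lambda_j)$. Hence
$$\|F_A-F_b\|_{L^1}\le h^2\|A-b\|_{\rm HS}\big(\|A\|_{\rm HS}+\|b\|_{\rm HS}\big)\le C\varepsilon+o(1).$$
Replacing $\beta$ by $V\chi(p)$ changes the right side of (12) by at most $C\varepsilon$ in $L^1(I)$. Since $\varepsilon$ is arbitrary,
$$F_A(s)\to c_T(s):=\frac1{8\pi}\int\psi(2\sqrt s\,T\omega)\,dm(\omega)\quad\text{in }L^1(I).$$

*Step 3: removing the window.* The terms of $F_A(s)$ with $j\le N_-$ and $k>N_+$ sum to at most $\Gamma_\delta(s/h^2)$.

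In any other term, $\sqrt{s_j}$ or $\sqrt{s_k}$ lies within $h\delta$ of $\sqrt s$. For fixed $j,k$, this confines $s\in I$ to a set of length at most $C_Ih\delta$. The term itself is at most $hT|A_{kj}|^2$. So these terms have total integral at most $C_IT\delta h^2\|A\|_{\rm HS}^2\le CT\delta$. It follows that
$$\limsup_{h\to0}\int_I\big(c-\Gamma_\delta(s/h^2)\big)_+ds\le\int_I(c-c_T)\,ds+CT\delta .$$
We have $0\le c_T\le c$, and $c_T(s)\to c$ as $T\to\infty$. Letting $\delta\to0$ and then $T\to\infty$ proves (10). ∎

## 5. Theorem 2 for smooth potentials

Call an orthogonal projection $Q$ *admissible* if $P_-\le Q\le P_+$. Put $D_\delta=-S_\delta$. Ky Fan's principle for the window matrix gives
$$D_\delta(E)=\min\{\operatorname{Tr}(HQ):Q\text{ admissible of rank }N(E)\}-\sum_{j\le N(E)}\mu_j. \tag{13}$$

### 5.1. The lower bound

**Lemma 5.** *Let $\sqrt E>\max(\delta,v/\delta)$. For every admissible $Q$, of any rank $n$,*
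$$\operatorname{Tr}(HQ)-\sum_{j\le n}\mu_j\ge\Big(1-\frac v{\delta\sqrt E}\Big)\Gamma_\delta(E).$$

*Proof.* Define $K:\operatorname{Ran}P_-\to\operatorname{Ran}(1-P_+)$ by
$$K_{kj}=-\frac{V_{kj}}{\lambda_k-\lambda_j},\qquad\text{that is,}\qquad K=-\int_0^\infty e^{-\tau H_0}(1-P_+)VP_-e^{\tau H_0}\,d\tau .$$
Its range lies in the domain of $H_0$. All denominators are at least $\gamma=4\delta\sqrt E$. Hence $\|K\|\le v/\gamma\le1$ and $\|K\|_{\rm HS}^2\le\Gamma_\delta/\gamma$.

Let $Y=(1-K^*K)^{1/2}$ on $\operatorname{Ran}P_-$. Then $J=Y+K$ is an isometry whose range is orthogonal to $\operatorname{Ran}(P_+-P_-)$. So $Q'=JJ^*+(Q-P_-)$ is an orthogonal projection of rank $n$. We compute
$$\operatorname{Tr}\big(H_0(Q'-Q)\big)=\sum(\lambda_k-\lambda_j)|K_{kj}|^2=\Gamma_\delta,$$
$$\operatorname{Tr}\big(V(Q'-Q)\big)=\operatorname{Tr}\big(V(KK^*-K^*K)\big)+2\operatorname{Re}\operatorname{Tr}(YP_-VK).$$

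Now $\operatorname{Tr}(P_-VK)=-\Gamma_\delta$ and $0\le1-Y\le K^*K$. Therefore
$$\operatorname{Tr}\big(H(Q'-Q)\big)\le-\Gamma_\delta+4v\|K\|_{\rm HS}^2\le-(1-4v/\gamma)\Gamma_\delta .$$
Since $\sum_{j\le n}\mu_j\le\operatorname{Tr}(HQ')$, the lemma follows. ∎

By (13) and Lemma 5, $(c-D_\delta)_+\le(c-\Gamma_\delta)_++o(1)$ as $E\to\infty$. By (4),
$$[\![(c-D_\delta)_+]\!]\le4\alpha(\delta). \tag{14}$$

### 5.2. The upper bound

Put $\ell=\delta/2$. For $\theta\in[0,1)$ and $i\in\mathbb Z$, let $\Pi_i^\theta$ be the spectral projection of $\sqrt{H_0}$ for $[\ell(i+\theta),\ell(i+1+\theta))$. Call its range a *block*. Put
$$V^\theta=\sum_i\Pi_i^\theta V\Pi_i^\theta .$$
Then $\|V^\theta\|\le v$, so the eigenvalues $\mu_j^\theta$ of $H_0+V^\theta$ satisfy $|\mu_j^\theta-\lambda_j|\le v$. Since $V$ and $V^\theta$ have the same diagonal,
$$g^\theta(x):=\sum_j(x-\mu_j)_+-\sum_j(x-\mu_j^\theta)_+=\eta_V(x)-\eta_{V^\theta}(x).$$

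*Step 1: the mean of $g^\theta$.* By Lemma 1 and (7), uniformly in $\theta$,
$$\mathsf M_a[g^\theta]\le a^2\sum_{j,k\text{ in different blocks}}r_j^3|V_{jk}|^2+O(a^{-1/2}).$$
The set of $\theta$ for which $j$ and $k$ lie in different blocks has measure $\min(1,|\sqrt{\lambda_j}-\sqrt{\lambda_k}|/\ell)$. So Lemma 3 gives
$$\limsup_{a\to\infty}\int_0^1\mathsf M_a[g^\theta]\,d\theta\le c. \tag{15}$$

*Step 2: admissible projections.* Choose an ordered eigenbasis of $H_0+V^\theta$ in which every vector lies in one block. Suppose $\mu_n^\theta\le x\le\mu_{n+1}^\theta$, with $\mu_0^\theta=-\infty$. Let $Q$ project onto the first $n$ basis vectors. Since $Q$ is block diagonal, $\operatorname{Tr}(HQ)=\sum_{j\le n}\mu_j^\theta$. Therefore
$$g^\theta(x)\ge\sum_{j\le n}(\mu_j^\theta-\mu_j)=\operatorname{Tr}(HQ)-\sum_{j\le n}\mu_j\ge0. \tag{16}$$

Suppose also that $|x-E|\le v$ and that $E$ is large in terms of $\delta$ and $v$. We claim that $Q$ is admissible at energy $E$.

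On a block containing a frequency $\sqrt{\lambda_j}\le\sqrt E-\delta$, all eigenvalues of $H_0+V^\theta$ are at most $(\sqrt E-\delta/2)^2+v<x$. Such a block lies in $\operatorname{Ran}Q$. On a block containing a frequency above $\sqrt E+\delta$, all eigenvalues are at least $(\sqrt E+\delta/2)^2-v>x$. Such a block is orthogonal to $\operatorname{Ran}Q$. This proves the claim.

*Step 3: concentration of $g^\theta$.* Take $x=E$ in (16) and apply Lemma 5. As $E\to\infty$, uniformly in $\theta$,
$$(c-g^\theta(E))_+\le(c-\Gamma_\delta(E))_++o(1).$$
Put $G=\int_0^1|g^\theta-c|\,d\theta$. The identity $|g-c|=(g-c)+2(c-g)_+$, together with (15) and (4), yields
$$[\![G]\!]\le8\alpha(\delta). \tag{17}$$

*Step 4: return to $D_\delta$.* Take $n=N(E)$. Since $\mu_n^\theta\le E+v$ and $\mu_{n+1}^\theta>E-v$, there is $x\in[\mu_n^\theta,\mu_{n+1}^\theta]$ with $|x-E|\le v$. For large $E$, (13) and Step 2 give $D_\delta(E)\le g^\theta(x)$.

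The derivative of $g^\theta$ is the difference of the counting functions of $(\mu_j)$ and $(\mu_j^\theta)$. So on $[x,x+1]$ the function $g^\theta$ is Lipschitz with constant
$$n_*(E)=\#\{j:|\lambda_j-E|\le2v+1\}.$$
Weyl's law gives $[\![n_*]\!]\le C$. For $0<\rho\le1$, compare $g^\theta(x)$ with its average over $[x,x+\rho]$. This gives
$$(D_\delta(E)-c)_+\le\rho\,n_*(E)+\frac1\rho\int_{|y-E|\le v+1}|g^\theta(y)-c|\,dy .$$
Average over $\theta$ and $E$, and use (17):
$$[\![(D_\delta-c)_+]\!]\le C\rho+C\alpha(\delta)/\rho,$$
where $C$ depends only on $M$ and $v$.

Let $\delta\to0$, using Lemma 4, and then let $\rho\to0$. Together with (14), this proves Theorem 2 for $V\in C_c^\infty(M^\circ)$.

## 6. Completion of the proofs

**Theorem 2 for $V\in L^2$.** Fix $E$ and $\delta$, and regard $D=-S$ as a function of the potential:
$$D(V)=\max_Q\operatorname{Tr}\big((H_0+V)(P_E-Q)\big).$$
The maximum is over projections of rank $N(E)$ with range in the domain of $H_0$. Formula (13) holds for $V\in L^2$ as well. It shows that $B:=D-D_\delta$ is the same maximum restricted to admissible $Q$. Thus $D$ and $B$ are convex in $V$, and $0\le B\le D$.

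Suppose $0<\tau=\|V-V'\|_2<1$, and put $U=(V-V')/\tau$. Then $V=(1-\tau)V'+\tau(V'+U)$ and $V'=(1-\tau)V+\tau(V-U)$. For $f=D$ or $f=B$, convexity and nonnegativity give
$$|f(V)-f(V')|\le\tau\big(D(V'+U)+D(V-U)\big).$$
By (8), uniformly in $\delta$,
$$[\![D_\delta(V)-D_\delta(V')]\!]\le C(1+\|V\|_2)^2\,\|V-V'\|_2 .$$
The functional $c$ is continuous on $L^2$, and $C_c^\infty(M^\circ)$ is dense. Theorem 2 follows. ∎

**Inequality (2).** Write $c=c(V)$. Since $D\ge D_\delta$ for every $\delta$, Theorem 2 gives
$$[\![(c-D)_+]\!]=0. \tag{18}$$
So the Cesàro means of $D$ have lower limit at least $c$. By (1),
$$\limsup_{\Lambda\to\infty}\frac1{2\Lambda}\sum_{\lambda_j\le\Lambda}(\mu_j-\lambda_j-\bar V)^2\le\frac1{8\pi}\|V-\bar V\|_2^2-c=\frac1{8\pi}\int(V^{\rm av}-\bar V)^2\,dL .$$
Weyl's law now gives (2), completing Theorem 3. ∎

**Theorem 1.** If $V^{\rm av}$ is constant, it equals $\bar V$, and $c=\frac1{8\pi}\|V-\bar V\|_2^2$. Average the identity $|D-c|=(D-c)+2(c-D)_+$ and apply (8) and (18). This gives $[\![D-c]\!]=0$. ∎

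## 7. Complements

### 7.1. Formulas without eigenfunctions

**Corollary 4.** *Let $V$ be real with $\int_MV=0$.*

*(a) Let $M$ be closed, with Gauss curvature $K_g$. If $V\in L^2$ and $V^{\rm av}=0$, then*
$$\lim_{t\downarrow0}\sum_je^{-t\lambda_j}(\mu_j-\lambda_j)=\frac1{12\pi}\int_MK_gV-\frac1{8\pi}\int_MV^2 .$$

*(b) Let $M$ be a rectangle, with outward normal $n$. If $V\in C^\infty(M)$ and $\int_{\partial M}V=0$, then*
$$\lim_{t\downarrow0}\sum_je^{-t\lambda_j}(\mu_j-\lambda_j)=\frac1{16}\sum_{\text{corners }z}V(z)+\frac1{8\pi}\int_{\partial M}\partial_nV-\frac1{8\pi}\int_MV^2 .$$

In (b), the corner term is the analogue of the Gelfand–Levitan endpoint term. The quadratic term, which in one dimension requires a singular potential, is present even for smooth $V$.

*Proof.* Let $k_t(x)$ be the diagonal of the heat kernel of $H_0$. Then
$$\sum_je^{-t\lambda_j}(\mu_j-\lambda_j)=t\int_0^\infty e^{-tE}S(E)\,dE+\int_MVk_t .$$
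By Theorem 1, the first term tends to $-\frac1{8\pi}\int V^2$.

For (a), use the uniform expansion $k_t=\frac1{4\pi t}+\frac{K_g}{12\pi}+O(t)$.

For (b), $k_t$ is a product of two one-dimensional kernels. On $[0,l]$, the method of images gives
$$\int_0^lfk_t=\frac1{\sqrt{4\pi t}}\int_0^lf-\frac{f(0)+f(l)}4+\frac{\sqrt t}{4\sqrt\pi}\big(f'(l)-f'(0)\big)+O(t\|f\|_{C^2}).$$
Apply this in each variable. The terms of order $t^{-1}$ and $t^{-1/2}$ vanish by hypothesis, and the constant term is as stated. ∎

### 7.2. The exceptional set is necessary

**Proposition 5.** *Let $M=[0,\pi]^2$ and $V(x,y)=q(x)$, where $q$ is smooth, real and nonconstant, with $|q|<1/2$. Then $S(E)$ has no limit as $E\to\infty$.*

*Proof.* Write the Dirichlet eigenvalues of $-d^2/dx^2+q$ as $k^2+q_{kk}+\sigma_k$. The classical Sturm–Liouville asymptotics give $\sigma_k=O(k^{-2})$. Also $\sigma_1<0$, because $\sin x$ is not an eigenfunction.

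Each integer eigenvalue $k^2+l^2$ of $H_0$ moves by less than $1/2$. Hence $S(E)=\sum_{k^2+l^2\le E}\sigma_k$, where $k,l\ge1$.

If $k^2+l^2=n^2+1$ and $k\ne1$, then $l\le n-1$, so $k^2\ge2n$. The jump of $S$ at $n^2+1$ therefore tends to $\sigma_1\ne0$. This rules out a finite limit, and Theorem 1 rules out an infinite one. ∎

### 7.3. Operators of higher order

**Theorem 6.** *Let $M$ be a closed connected Riemannian manifold of dimension $d\ge2$, and let $H_0=(-\Delta)^{d/2}$. Define $P_\pm$ using $d$-th roots in place of square roots. Then Theorems 1–3 hold with $\frac1{8\pi}$ replaced by $\frac{|\mathbb B^d|}{2(2\pi)^d}$, where $\mathbb B^d$ is the unit ball.*

*Proof.* The counting function again grows linearly. The bound $\sum_{\lambda_j\le E}|\phi_j(x)|^2\le C(1+E)$ gives (3). Set
$$a=h^{-d},\quad s_j=h^d\lambda_j,\quad\omega_{jk}=h^{d-1}(\lambda_k-\lambda_j),\quad p=|\xi|^d,$$
and use the group $e^{ith^{d-1}H_0}$. Then $dx\,d\xi=|\mathbb B^d|\,ds\,dL$, and the flow has speed $d\,s^{1-1/d}$. Facts (W) and (E) hold, with traces normalized by $h^d$ and Hilbert–Schmidt norms by $h^{d/2}$.

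Sections 3–6 now apply with four changes in the estimates.

* In Lemma 2, $\|[H_0,V]\phi_j\|^2\le C(1+\lambda_j)^{2-2/d}$, so the error is $O(a^{-2/d})$.
* In Lemma 3, $|\lambda_j^{1/d}-\lambda_k^{1/d}|\le|\omega_{jk}|/s_j^{1-1/d}$.
* In Lemma 4, the factor $2h$ in (11) becomes $2h^{d-1}$. Each term in Step 3 is at most $h^{d-1}T|A_{kj}|^2$.
* In Section 5, the gap across the window is at least $\gamma=2d\delta E^{1-1/d}$. This tends to infinity, as do the margins used to prove admissibility. ∎

### 7.4. What remains open

When $V^{\rm av}$ is nonconstant and the surface is not Zoll, we do not evaluate the unmodified sum $S$. By (8) and (18), all limit points of its Cesàro means lie between $-\frac1{8\pi}\|V-\bar V\|_2^2$ and $-c(V)$. By (1), finding them is equivalent to finding the mean square of the shifts $\mu_j-\lambda_j-\bar V$. I expect this to depend on the level spacings of $H_0$, which is the reason for the counterterms in Theorem 2.
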